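\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}[1]{\mathbb{I}\{#1\}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{Exit Times and Metastable Behaviour of Adam\\ under Heavy-Tailed Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the optimisation algorithms Adam and RMSprop with step size $\eta$ and
memory parameter $\beta_2$ close to one, driven by gradient noise with power
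tails of index $\alpha>1$. We show that for small $\eta$ the logarithm of the
exit time from a strongly convex well in $\R^d$ is asymptotic to
$(\alpha-1)V\eta^{-1}\sqrt{1-\beta_2}\,|\ln(1-\beta_2)|$. Here $V$ is the least
distance which a path parallel to the coordinate axes has to travel uphill in
order to leave the well. For multi-well potentials on the line we also determine
the minima which the algorithm selects on long time scales. Exit times are thus
not polynomial, in contrast to gradient descent with the same noise. They do not
depend on the depth of the wells, in contrast to gradient descent with Gaussian
noise.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the way in which an adaptive stochastic gradient
method leaves a local minimum. The situation is the following. A particle moves
in small steps against the gradient of a potential $U$, and the gradient is
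observed with a random error. The particle soon settles near a local minimum, and
only a rare configuration of errors can take it elsewhere. One wants to know how
long this takes, through which point the well is left, and in which well the
particle is found after a given long time.

For Gaussian errors and a constant step size the answers belong to the large
deviations theory of \cite{FW}. The logarithm of the exit time is proportional to
the depth of the well. Wells of different depths have different time scales, and
on the longest of them the particle stays at the global minimum, see \cite{KN}.

Errors with power tails lead to another picture, which was established for
L\'evy-driven equations in \cite{IP06,IP08}. A well is left by one big jump after
a time which is polynomial in the small parameter, and it is the width of the
well that matters. Heavy tails have been observed in the gradient noise of neural
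networks \cite{SSG,Zhang}, and these results were therefore carried over to
stochastic gradient descent \cite{NSGR}. If the steps are clipped at a fixed
length, a fixed number of big jumps is needed. The exit times remain polynomial,
and narrow wells drop out of the limiting dynamics \cite{WOR,WR}. Exits which need
a growing number of jumps are known for noise with lighter than exponential tails
\cite{IPW}.

In practice, however, heavy-tailed gradients are usually handled with Adam
\cite{KB}, which divides each coordinate of the step by a running root mean
square of the observed gradients. Its escape from a well was studied in
\cite{Zhou} by means of a L\'evy-driven equation in which the denominator is
assumed to stay bounded, and polynomial exit times were obtained. A Gaussian
diffusion approximation is used in \cite{Xie}. Neither model contains the fact
that a big gradient enters the numerator and the denominator at the same time.
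For the recursion itself, convergence rates under heavy tails have been found
recently, see \cite{Pang,HT}, and residence and escape for the variant with
weight decay are considered under moment conditions in \cite{Res}. To our
knowledge the asymptotics of the exit time under power tails, and the rule by
which Adam chooses between minima, have remained open.

In the present paper we solve this problem for a fixed momentum parameter, a long
memory of the denominator and a small step size. One big gradient moves Adam only
by a small amount $H$, whatever its size. But it also inflates the denominator and
so switches off the restoring force. The cheapest way out of a well is to receive
the next big gradient just before the previous one is forgotten, and to repeat
this of the order of $1/H$ times. The price of such a chain depends only on the
distance travelled uphill. We obtain a hierarchy of time scales as in the Gaussian
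theory, with a quasi-potential which sees nothing but the signs of the partial
derivatives of $U$.

\section{Object of study and main results}

We consider the recursion in $\R^d$
\begin{equation}\label{eq:adam}
\begin{aligned}
g_k&=\nabla U(x_{k-1})+\xi_k, &
m_k&=\beta_1m_{k-1}+(1-\beta_1)g_k,\\
v_k&=\beta_2v_{k-1}+(1-\beta_2)g_k^2,\qquad &
x_k&=x_{k-1}-\eta\,\frac{m_k}{\sqrt{v_k}+\e},\qquad k\ge1,
\end{aligned}
\end{equation}
with $m_0=v_0=0$ and a fixed starting point $x_0$. All operations are
coordinatewise. This is Adam without the initial bias correction, and for
$\beta_1=0$ it is RMSprop. Coordinates are written as upper indices, and $|\cdot|$
is the maximum norm. Put
\begin{equation}
n=\frac1{1-\beta_2},\qquad H=\eta\sqrt n,\qquad \la=(\alpha-1)\frac{\ln n}{H}.
\end{equation}

\noindent Assumptions on the noise:
\begin{enumerate}
\item[\textbf{N1}] The vectors $\xi_k$ are independent, identically distributed
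and centred, and they have independent coordinates.
\item[\textbf{N2}] There is $\alpha>1$ such that for every $i$ and both signs
$\P(\pm\xi^i_1>u)=u^{-\alpha+o(1)}$ as $u\to\infty$.
\end{enumerate}
Assumptions on the algorithm:
\begin{enumerate}
\item[\textbf{A1}] The parameters $\beta_1\in[0,1)$ and $\e>0$ are fixed.
\item[\textbf{A2}] The parameters $\eta$ and $\beta_2$ vary in such a way that
$n\to\infty$ and $H\ln^2n\to0$.
\end{enumerate}
All limits below refer to \textbf{A2}, and all estimates are claimed sufficiently
close to this limit. The assumption covers every scaling $1-\beta_2=\eta^\gamma$
with $0<\gamma<2$, for which
$\la=(\alpha-1)\gamma\,\eta^{-(1-\gamma/2)}|\ln\eta|$. The variance of the noise
may be finite or infinite.

\medskip\noindent
For the potential we make one of the following assumptions:
\begin{enumerate}
\item[\textbf{U1}] (One well.) $U\in\mathcal C^2(\R^d)$, the eigenvalues of
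$\nabla^2U$ lie in $[c^{-1},c]$ for some $c\geq1$, and the minimum is $U(0)=0$.
\item[\textbf{U2}] (Several wells.) $d=1$, $U\in\mathcal C^1(\R)$, $U'$ has
finitely many zeros, and $xU'(x)>0$ for large $|x|$.
\end{enumerate}

A \emph{polygon} is a path made of finitely many segments parallel to the
coordinate axes. Its \emph{ascent} is the total length of those parts along which
$U$ increases. Let $V(x,y)$ be the infimum of the ascents of polygons from $x$ to
$y$. Then
\begin{equation}\label{eq:tri}
V(x,z)\le V(x,y)+V(y,z),\qquad V(x,y)\le d\,|x-y|,
\end{equation}
so $V$ is Lipschitz continuous. For an open set $D$ let
$\tau_D=\inf\{k\ge0:x_k\notin D\}$.

\begin{theorem}\label{th:exit}
Assume \textbf{N1}, \textbf{N2}, \textbf{A1}, \textbf{A2} and \textbf{U1}. Let
$D\ni0$ be a bounded open set which is the interior of its closure, and let
$V_D=\min_{y\in\partial D}V(0,y)$. If $x_0\in D$ and $V(x_0,y)>0$ for all
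$y\in\partial D$, then
\begin{equation}
\frac{\ln\tau_D}{\la}\to V_D\qquad\text{and}\qquad V(0,x_{\tau_D})\to V_D
\qquad\text{in probability.}
\end{equation}
\end{theorem}

The second limit says that $D$ is left near the minimisers of $V(0,\cdot)$ on
$\partial D$. Under \textbf{U1} the function $\sqrt U$ is Lipschitz, so its
increase along a polygon is at most a constant times the ascent. Hence $V_D>0$,
and the condition on $x_0$ holds whenever $U(x_0)<\min_{\partial D}U$. Of course
$\tau_D$ depends only on the restriction of $U$ to $D$.

If $U$ is a sum of functions of single coordinates, then $V(0,y)=\sum_i|y^i|$.
Coupling between the coordinates can lower this value. For
$U(x)=\frac12(x^1)^2+\frac12(x^2)^2-\varrho x^1x^2$ with $0\le\varrho<1$ one has
$V(0,(t,\varrho t))=|t|$. Indeed, the second coordinate can follow the first one
downhill, whereas $|x|$ grows only uphill.

Under \textbf{U2} we replace the potential by the piecewise linear function
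\begin{equation}
W(x)=\int_0^x\sgn U'(y)\,dy .
\end{equation}
We write $[y,z]$ for the segment between $y$ and $z$ in either order.

\begin{theorem}\label{th:meta}
Assume \textbf{N1}, \textbf{N2}, \textbf{A1}, \textbf{A2} and \textbf{U2}. Let $I$
be a connected component of a set $\{W<h\}$ on which $W$ has a unique minimiser
$\mu$. Put
\begin{equation}
\Delta=h-W(\mu),\qquad
\Delta_0=\max_{y\in\bar I}\Big(\max_{[y,\mu]}W-W(y)\Big)<\Delta .
\end{equation}
Then for every $x_0\in I$ we have $\la^{-1}\ln\tau_I\to\Delta$ in probability.
Moreover, if $T=\lceil e^{u\la}\rceil$ with $\Delta_0<u<\Delta$, then for every
$\rho>0$
\begin{equation}\label{eq:occ}
\frac1T\sum_{k<T}\I{|x_k-\mu|>\rho}\to0\qquad\text{in probability.}
\end{equation}
In particular, if $W$ has a unique global minimiser $\mu$, then \eqref{eq:occ}
holds for every $x_0$ and all sufficiently large $u$.
\end{theorem}

As an example take a double-well potential with minima $\mu_1<0<\mu_2$ and a local
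maximum at the origin. Let the left well be the deeper one, and let
$|\mu_1|<\mu_2$. Then $W(\mu_i)=-|\mu_i|$. On every time scale $e^{u\la}$ with
$u>|\mu_1|$, Adam spends almost all the time near $\mu_2$, however shallow the
right well may be.

Let us compare this with the gradient descent $x_k=x_{k-1}-\eta g_k$. For Gaussian
noise the logarithms of the transition times are of order $1/\eta$, and the
particle ends up near $\mu_1$. For symmetric noise with regularly varying tails
both transition times are $\eta^{-\alpha+o(1)}$, and both wells keep a positive
share of the time. So Adam differs from these two dynamics in its time scale as
well as in the state which it selects.

We do not treat a fixed $\beta_2$, a step size with $H$ of order one, or the limit
$\beta_1\to1$, which is part of the scaling in \cite{Zhou}. Several wells are
considered only for $d=1$.

\medskip
The paper proceeds as follows. In Section~\ref{s:one} we separate small and big
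gradients in one coordinate and bound the probability of uphill motion from above.
Section~\ref{s:poly} gives matching lower bounds for the motion along polygons.
Theorem~\ref{th:exit} is proved in Section~\ref{s:exit}. In Section~\ref{s:trans}
we count transitions on the line, and in Section~\ref{s:meta} we prove
Theorem~\ref{th:meta}. Appendix~\ref{a:geo} contains a deterministic statement on
paths in a convex well.

\section{One-coordinate dynamics}\label{s:one}

Both theorems concern the process up to its exit from a bounded set. We therefore
replace $\nabla U$ in \eqref{eq:adam} by a continuous field $b$ with $|b|\le B$
which equals $\nabla U$ on a large ball. Polygons with bounded starting points and
bounded ascent stay in a bounded set, and the ball is chosen to contain a
neighbourhood of all polygons used below.

The triple $(x_k,m_k,v_k)$ is a Markov chain, with natural filtration
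$(\mathcal F_k)$. The letter $C$ denotes constants which do not depend on $\eta$,
$\beta_2$ or the state of the chain. By \textbf{A2},
\begin{equation}\label{eq:small}
\ln^3n=o(\la).
\end{equation}

\subsection{Normalised variables}

We fix a coordinate, drop its index, and write $\beta=\beta_1$ and
$\kappa=\beta/(1-\beta)$. Let
\begin{equation}
w_k=\sqrt{nv_k},\quad G_k=w_k+\e\sqrt n,\quad p_k=-\frac{m_k}{G_k},\quad
q_k=\frac{g_k}{G_k},\quad \chi_k=\frac{G_{k-1}}{G_k}.
\end{equation}
Then $w_k^2=\beta_2w_{k-1}^2+g_k^2$, $|q_k|\le1$, and
\begin{equation}\label{eq:p}
x_k-x_{k-1}=Hp_k,\qquad p_k=\beta\chi_kp_{k-1}-(1-\beta)q_k .
\end{equation}
Summation of \eqref{eq:p} gives, for $k<l$,
\begin{equation}\label{eq:sum}
\sum_{j=k+1}^lp_j=-\sum_{j=k+1}^lq_j+\kappa(p_k-p_l)
+\kappa\sum_{j=k+1}^l(\chi_j-1)p_{j-1}.
\end{equation}
If $|m_{k-1}|\le2w_{k-1}$, then $|m_k|\le(2\beta\beta_2^{-1/2}+1-\beta)w_k\le2w_k$.
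Hence the chain stays in the set $\{|m|\le 2w\}$, and by a \emph{state} we always
mean a point of this set. In particular $|p_k|\le2$, and no step is longer than
$2H$.

\begin{lemma}\label{l:el}
From any initial state the following estimates hold:
\begin{align}
&\sqrt{\beta_2}\,G_{k-1}\le G_k\le G_{k-1}+|g_k|,\qquad \chi_k\le1+1/n,\label{eq:e1}\\
&(1-\chi_k)_+|p_{k-1}|\le2q_k^2,\label{eq:e2}\\
&\ln(G_k/G_{k-1})\ge q_k^2/2-1/n,\label{eq:e3}\\
&|p_k|\le\tfrac{1+\beta}2|p_{k-1}|+|q_k|,\qquad
\sum_{j=k}^l|p_j|\le C\Big(1+\sum_{j=k+1}^l|q_j|\Big),\label{eq:e4}\\
&\E G_k\le e^{-k/(2n)}G_0+Cn.\label{eq:e5}
\end{align}
The last one also holds conditionally on the noise in the other coordinates.
\end{lemma}

\begin{proof}
We have $\sqrt{\beta_2}\,w_{k-1}\le w_k\le\sqrt{\beta_2}\,w_{k-1}+|g_k|$ and
$|g_k|\le B+|\xi_k|$. This gives \eqref{eq:e1} and \eqref{eq:e5}, and
\eqref{eq:e4} follows from \eqref{eq:p} and \eqref{eq:e1}. If $\chi_k<1$, then
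$w_k>w_{k-1}$, and so
\[
1-\chi_k=\frac{w_k-w_{k-1}}{G_k}\le\frac{g_k^2}{w_kG_k},\qquad
|p_{k-1}|\le\frac{2w_{k-1}}{G_{k-1}}\le\frac{2w_k}{G_k}.
\]
This proves \eqref{eq:e2}. Finally, $\ln\sqrt{\beta_2}\ge-1/n$ and
\[
\ln\frac{G_k}{\sqrt{\beta_2}\,G_{k-1}}\ge\frac{G_k-\sqrt{\beta_2}\,G_{k-1}}{G_k}
\ge\frac{w_k-\sqrt{\beta_2}\,w_{k-1}}{G_k}\ge\frac{g_k^2}{2G_k^2},
\]
which is \eqref{eq:e3}.
\end{proof}

The next Lemma removes the momentum. It shows that a single gradient accounts for
a displacement of hardly more than $H$.

\begin{lemma}\label{l:path}
For $\theta\in(0,1)$ there is a constant $C_\theta$ such that, with
\begin{equation}
f(q)=\min\big\{-q+C_\theta q^2+C_\theta|q|/n,\ 1+(2\kappa+1)\theta\big\},
\end{equation}
we have for all $k<l$ and $s=\pm1$
\begin{equation}
\frac{s(x_l-x_k)}H\le C+\sum_{j=k+1}^lf(sq_j).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry let $s=1$. Define $p'_k=\max\{p_k,0\}$ and
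\[
p'_j=\beta\chi_jp'_{j-1}-(1-\beta)\min\{q_j,\theta\},\qquad j>k.
\]
Since $0\le\beta\chi_j\le(1+\beta)/2$, induction shows that $p'_j\ge p_j$ and
$-2\theta\le p'_j\le2$. The negative part of $p'_j$ is thus at most
$\min\{2\theta,|p_j|\}$. By \eqref{eq:e1} and \eqref{eq:e2},
\[
(\chi_j-1)p'_{j-1}\le|p'_{j-1}|/n+2\min\{\theta,q_j^2\}.
\]
Formulae \eqref{eq:sum} and \eqref{eq:e4} hold for $p'$, with $\min\{q_j,\theta\}$
in place of $q_j$. Therefore
\[
\frac{x_l-x_k}H\le\sum_{j=k+1}^lp_j'\le C+\sum_{j=k+1}^l
\Big(-\min\{q_j,\theta\}+2\kappa\min\{\theta,q_j^2\}+\frac{C|q_j|}n\Big).
\]
It remains to use $-\min\{q,\theta\}\le\min\{1,-q+q^2/\theta\}$ for $|q|\le1$.
\end{proof}

\subsection{Exponential estimate for the uphill motion}

We now construct an exponential supermartingale. While $G$ is small we compensate
by the squares $q_j^2$, as in the theory of self-normalised processes \cite{PKL}.
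These squares telescope by \eqref{eq:e3}, a device known from convergence proofs
for adaptive methods \cite{DBBU}. When $G$ is large, gradients comparable with $G$
are so rare that no compensation is needed.

\begin{lemma}\label{l:Z}
Let $r>0$, $0<\nu<1$ and $\Lambda=\nu(\alpha-1)\ln n$. For every coordinate $i$
and sign $s$ there are positive variables $Z_j=Z_j^{i,s}$, each a function of
$\xi_j^i$ and of the state at time $j-1$, such that
\begin{equation}\label{eq:Z1}
\E(Z_j\,|\,\mathcal F_{j-1})\le1\quad\text{on the event }\{sb^i(x_{j-1})\ge r\},
\end{equation}
and for all $k<l$
\begin{equation}\label{eq:Z2}
\ln\prod_{j=k+1}^lZ_j\ge\nu\la\,s(x^i_l-x^i_k)
+\frac{r\Lambda}4\sum_{j=k}^{l-1}\frac1{G^i_j}-C\ln^3n.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=1$. Choose $\alpha'\in(1,\alpha)$ and $\theta\in(0,1/2)$ with
\begin{equation}\label{eq:theta}
\nu(\alpha-1)\big(1+(2\kappa+1)\theta\big)<(1-\theta)(\alpha'-1).
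\end{equation}
Put $R=n^{1-\theta}$ and
\[
Y_j=\Lambda f(q_j)-2\Lambda^2q_j^2\,\I{G_{j-1}\le R},\qquad
Z_j=\exp\Big(Y_j+\frac{r\Lambda}{2G_{j-1}}\Big).
\]

\noindent 1. We prove \eqref{eq:Z1}. Condition on $\mathcal F_{j-1}$, and write
$G=G_{j-1}$, $t=\Lambda/G$ and $g=g_j$. Then $\E g\ge r$ and $|g|\le B+|\xi_j|$.
Since $G\ge\e\sqrt n$, we have $t\to0$ uniformly in the state.

Let first $|g|\le1/t$. By \eqref{eq:e1} we have $G_j/G=1+O(1/\Lambda)$. Hence
$\Lambda q_j=tg(1+O(1/\Lambda))$, $|q_j|\le2/\Lambda$, and
$Y_j\le-tg+Ct|g|/\Lambda$. We use $e^z\le1+z+2z^2$ for $|z|\le2$ and obtain
\[
\E\big(e^{Y_j};|g|\le1/t\big)\le1-t\,\E(g;|g|\le1/t)+\frac{Ct}{\Lambda}
+8t\,\E\big(|g|\min\{t|g|,1\}\big)\le1-rt+o(t),
\]
because $\xi_j$ is integrable.

Now let $|g|>1/t$. By \textbf{N2} this event has probability at most
$t^{\alpha'}$. If $G\le R$, then $Y_j\le2\Lambda|q_j|-\Lambda^2q_j^2\le1$, and the
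event contributes $o(t)$ to $\E e^{Y_j}$. If $G>R$, it contributes at most
\[
t\,(\Lambda/R)^{\alpha'-1}\,e^{\Lambda(1+(2\kappa+1)\theta)}=o(t)
\]
by \eqref{eq:theta}. Altogether $\E Z_j\le(1-rt+o(t))e^{rt/2}\le1$.

\noindent 2. We prove \eqref{eq:Z2}. Let $L_j=\ln\min\{G_j,3R\}$ and
$S=\sum_{j=k}^{l-1}1/G_j$. From \eqref{eq:e3} and $\ln3\ge q_j^2/2$ we get
\[
L_j-L_{j-1}\ge\tfrac12q_j^2\,\I{G_{j-1}\le R}-\tfrac1n\I{G_{j-1}\le6R}.
\]
Since $L_l-L_k\le\ln n$, summation yields
\[
\sum_{j=k+1}^lq_j^2\,\I{G_{j-1}\le R}\le2\ln n+12n^{-\theta}S .
\]
Now \eqref{eq:Z2} follows from Lemma~\ref{l:path}, because $\Lambda/H=\nu\la$ and
$24\Lambda n^{-\theta}\le r/4$.
\end{proof}

\begin{defin}
An \emph{$r$-climb} of a sequence $(z_j)$ in $\R^d$ is a quadruple $(i,s,k,l)$
with $s=\pm1$ and $k<l$ such that $sb^i(z_j)\ge r$ for $k\le j\le l$. Its
\emph{length} is $s(z_l^i-z_k^i)$. A family of climbs is \emph{admissible} if the
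intervals $(k,l]$ which belong to the same coordinate $i$ are disjoint.
\end{defin}

\begin{prop}\label{p:climb}
Fix $r,A,\delta>0$ and an integer $N\ge1$. The following holds for the sequence
$(x_j)$, uniformly in $k$ and $T$.
\begin{enumerate}
\item[a)] Given $\mathcal F_k$, the probability that an $r$-climb of length at
least $A$ starts at time $k$ is at most $e^{-\la(A-\delta)}$.
\item[b)] The probability that $[k,k+T]$ contains an admissible family of at most
$N$ $r$-climbs of total length at least $A$ is at most
$(T+1)^{2N}e^{-\la(A-\delta)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:Z} with $(1-\nu)A<\delta/2$, and put
$\tilde Z_j^{i,s}=Z_j^{i,s}\I{sb^i(x_{j-1})\ge r}$. The products
$\prod_{j=k+1}^l\tilde Z_j^{i,s}$, $l\geq k$, form a non-negative supermartingale.
Statement a) follows from the maximal inequality, \eqref{eq:Z2} and
\eqref{eq:small}.

For b) fix the quadruples of the family. There are at most $N(2d)^N(T+1)^{2N}$
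choices. Multiply the factors $\tilde Z_j^{i,s}$ over all these quadruples and all
$j$ in their time intervals. Factors with the same $j$ belong to different
coordinates, so they are independent given $\mathcal F_{j-1}$. Hence the product
has expectation at most one. If the quadruples are climbs of total length at least
$A$, the product is at least $\exp(\nu\la A-CN\ln^3n)$. Markov's inequality
finishes the proof.
\end{proof}

\section{Motion along a prescribed polygon}\label{s:poly}

In this section the chain starts from an arbitrary state. The number
$\delta\in(0,1)$ is fixed, and all estimates are uniform in a parameter
$a\ge\delta\la$. Note that $\ln n=o(a)$.

\subsection{A chain of big gradients}

\begin{lemma}\label{l:push}
For $\ell>0$ there is $C=C(\ell,\alpha)$ with the following property. Let
$G_0^i\le e^a$ and $s=\pm1$. Conditionally on the noise in the other coordinates,
with probability at least $e^{-\la(\ell+C\delta)}$ there is $k\le Cna$ such that
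$s(x_k^i-x_0^i)>\ell+\delta$ and $G^i_j\le e^{2a}$ for $j\le k$.
\end{lemma}

\begin{proof}
Let $s=1$ and drop the index $i$. Call a value of the noise \emph{big} if it lies
in $[-n^{1+3\delta},-n^{1+2\delta}]$. By \textbf{N2} this has probability at least
$n^{-\alpha-(2\alpha+1)\delta}$. We require that $\xi_1$ is big. Then
$n^{1+\delta}<G_1\le3e^a$. After this we run cycles which consist of two phases.

\noindent 1. \emph{Waiting.} Divide time into blocks of $\lceil2n\rceil$ steps.
A block which begins with $G=\Gamma>n^{1+\delta}$ is called good if the sum of
$B+|\xi_j|$ over it is at most $\sqrt{n\Gamma}$. It fails to be good with
probability $O(\sqrt{n/\Gamma})$. During a good block $G$ stays in
$[\Gamma/8,2\Gamma]$, and $\sum|q_j|\le8\sqrt{n/\Gamma}$. At its end
\[
G\le\Gamma/e+\sqrt{n\Gamma}+\e\sqrt n\le\Gamma/2 .
\]
The phase ends with the first block after which $G\le n^{1+\delta}$. Along good
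blocks the numbers $\sqrt{n/\Gamma}$ increase geometrically and stay below
$n^{-\delta/2}$. So with probability at least $1/2$ all blocks of the phase are
good, and then the sum of $|q_j|$ over the phase is $O(n^{-\delta/2})$.

\noindent 2. \emph{Jumping.} We require that one of the next $\lfloor n\rfloor$
values of the noise is big, and that the absolute values of the others add up to
at most $n^{1+\delta/2}$. Different positions of the big value give disjoint
events, so the probability is at least
$\frac12\lfloor n\rfloor n^{-\alpha-(2\alpha+1)\delta}$. During this phase
$G\ge n^{1+\delta}/16$, and before the big value $G\le2n^{1+\delta}$. Hence
$q_j=-1+o(1)$ at the big value, and the other $|q_j|$ add up to $o(1)$. At the end
$n^{1+\delta}<G\le3n^{1+3\delta}$, and the next cycle can begin.

Consider a successful cycle with its big value at time $J$. The values $|q_j|$ in
the preceding $2n$ steps add up to $o(1)$, so $p_{J-1}=o(1)$ by \eqref{eq:e4}. For
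sums over the cycle, Lemma~\ref{l:el} gives
\[
-\sum q_j=1+o(1),\qquad
\sum|\chi_j-1||p_{j-1}|\le\frac1n\sum|p_{j-1}|+2\sum_{j\ne J}q_j^2+|p_{J-1}|=o(1).
\]
By \eqref{eq:sum}, after $N=\lceil(\ell+2\delta)/H\rceil$ successful cycles the
displacement is $NH(1+o(1))+O(H)>\ell+\delta$. Each cycle succeeds with
conditional probability at least $n^{1-\alpha-(2\alpha+2)\delta}$, which gives the
stated probability. The first cycle takes at most $5na$ steps, and each of the
others at most $10\,\delta n\ln n$ steps. Since $\delta\la\le a$, the total
duration is at most $Cna$.
\end{proof}

\subsection{Freezing and sliding}

A single enormous gradient stops a coordinate for the whole duration of such a
chain, and it does so at a small price.

\begin{lemma}\label{l:freeze}
For $L\ge1$ there is $C=C(L,\alpha,\beta)$ with the following property. If
$G_0^j\le e^a$, there is an event of probability at least $e^{-Ca}$, depending only
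on the noise in coordinate $j$, on which $|x^j_k-x^j_0|\le CH$ and
$G_k^j\le e^{Ca}$ for all $k\le Lna$.
\end{lemma}

\begin{proof}
Let $u=e^{(L+4)a}$. We require that $u\le\xi^j_1\le u^2$ and
$\sum_{2\le k\le Lna}(B+|\xi^j_k|)\le e^a$. By \textbf{N2} and Markov's inequality
this has probability at least $u^{-2\alpha}$. By \eqref{eq:e1} we then have
$e^{3a}\le G_k^j\le u^3$ for $1\le k\le Lna$. Thus $\sum_k|q_k^j|\le2$, and
\eqref{eq:e4} bounds the displacement.
\end{proof}

Consider a segment from $y$ to $y'=y+s\ell e_i$. We call it \emph{free} if
$sb^i<0$ on the closed segment. Its \emph{price} $\ell'$ is $0$ if it is free, and
$\ell$ otherwise.

\begin{lemma}\label{l:seg}
There is $C=C(\ell,d,\alpha,\beta)$ such that the following holds for every
sufficiently small $\delta$. Let $|x_0-y|\le\delta$ and $|G_0|\le e^a$, and let
$\zeta$ be the first time at which $s(x^i_k-y'^i)\ge0$. With probability at least
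$\exp(-\la(\ell'+C\delta)-C(d-1)a)$ we have
\begin{equation}\label{eq:seg}
\zeta\le Cna,\qquad |G_\zeta|\le e^{Ca},\qquad |x^i_\zeta-y'^i|\le 2H,\qquad
|x^j_\zeta-x_0^j|\le CH\quad(j\ne i).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta<\ell$, and let $L\ge4$ exceed the constant of Lemma~\ref{l:push}.
Condition on the noise in the coordinates $j\ne i$, and assume that it lies in the
events of Lemma~\ref{l:freeze}. If the segment is not free, the claim follows from
Lemma~\ref{l:push}.

Let the segment be free. For small $\delta$ there is $r>0$ such that $-sb^i\ge r$
in its $3\delta$-neighbourhood. Let $\zeta'$ be the minimum of $\zeta$, of
$t_1=\lfloor Lna\rfloor$, and of the first time at which
$-s(x_k^i-x^i_0)\ge\delta$. Before $\zeta'$ the process is in this neighbourhood.
We apply Lemma~\ref{l:Z} with $\nu=1/2$ and the sign $-s$. By \textbf{N1} the
conditioning does not affect \eqref{eq:Z1}. So with probability at least $3/4$ the
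product of the $Z_j$ up to $\zeta'$ is at most $4$. Since
$-s(x^i_{\zeta'}-x_0^i)\ge-\ell-2\delta$, formula \eqref{eq:Z2} then gives
\begin{equation}\label{eq:slide}
-s(x^i_{\zeta'}-x_0^i)\le o(1),\qquad \sum_{k<\zeta'}\frac1{G^i_k}=O(1/H).
\end{equation}
By \eqref{eq:e5}, with probability at least $3/4$ the average of $G_k^i$ over
$2na\le k<t_1$ is $O(n)$. By Jensen's inequality $\sum_{k<t_1}1/G^i_k$ is then at
least a constant times $a$. Since $aH\to\infty$, \eqref{eq:slide} leaves only the
possibility $\zeta'=\zeta$. Finally, by \eqref{eq:e1} and Markov's inequality,
$G^i$ stays below $e^{2a}$ up to time $t_1$ with probability $1-o(1)$. So
\eqref{eq:seg} has conditional probability at least $1/3$.
\end{proof}

\subsection{Final estimate for polygons}

We say that the process \emph{visits} $y$ at time $k$ if $|x_k-y|\le\sqrt H$. Put
$t_*=\lceil n\la^3\rceil$, so that $\ln t_*=o(\la)$.

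\begin{prop}\label{p:reach}
Assume \textbf{U1} or \textbf{U2}. Fix a compact set $\K$, points $y,y'$ and
$\delta'>0$. There is $\delta_0>0$ such that from every state with $x_0\in\K$ and
$|G_0|\le e^{\delta_0\la}$ the process visits $y$ and then $y'$ within $t_*$ steps
with probability at least
\begin{equation}
\exp\big(-\la(V(x_0,y)+V(y,y')+\delta')\big).
\end{equation}
If $d=1$, it is enough to assume $G_0\le e^{\la^2}$.
\end{prop}

\begin{proof}
Fix $x\in\K$. The derivative of $U$ along a segment has finitely many zeros. We
take a nearly optimal polygon from $x$ through $y$ to $y'$ and subdivide it close
to these zeros. This gives a polygon with, say, $M$ segments whose prices add up to
at most $V(x,y)+V(y,y')+\delta'/3$. By inserting short segments back and forth at
the beginning we may assume that every coordinate moves before $y$ is reached.

Let $|x_0-x|\le\delta/2$ and $|G_0|\le e^{\delta\la}$. We apply Lemma~\ref{l:seg}
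to the segments in turn by the strong Markov property, with $a=C^{j-1}\delta\la$
for the $j$th one. The distance of the process from the current vertex is always
at most $\delta/2+O(H)$, and it is $O(H)$ once every coordinate has moved. The
errors in the exponent add up to at most $C'\delta\la$, where $C'$ does not depend
on $\delta$. The total time is $O(n\la)$. For small $\delta$ this proves the claim
in a neighbourhood of $x$, and finitely many such neighbourhoods cover $\K$.

For $d=1$ the probability in Lemma~\ref{l:seg} does not depend on $a$. We may
therefore take $a=C^{j-1}\la^2$, and the total time is $O(n\la^2)$.
\end{proof}

From now on the chain starts as in \eqref{eq:adam}. Let $\sigma$ be the first time
at which $|G_k|>e^{\la^2}$. By \eqref{eq:e5},
\begin{equation}\label{eq:sigma}
\P(\sigma\le T)\le CnTe^{-\la^2},\qquad T\ge1.
\end{equation}

\section{Exit from a convex well. Proof of Theorem \ref{th:exit}}\label{s:exit}

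Here we assume \textbf{U1} and write $\tau=\tau_D$. Proposition~\ref{p:climb}
controls only a bounded number of climbs, and only where the corresponding partial
derivative is bounded away from zero. It says nothing about the many small
oscillations near the surfaces $\{\partial_iU=0\}$. The next statement shows that
they are of no use for an exit. It is proved in Appendix~\ref{a:geo}.

\begin{prop}\label{p:geo}
For every compact set $\K$ and $\delta>0$ there are $N$ and $r>0$ with the
following property. Every sequence $z_0,\dots,z_T$ in $\K$ with
$|z_j-z_{j-1}|\le r$ has an admissible family of at most $N$ $r$-climbs for the
field $\nabla U$ whose total length is at least $V(z_0,z_T)-\delta$.
\end{prop}

\subsection{Upper estimate}

\begin{lemma}\label{l:ret}
Fix $\delta,u>0$ and a point $y$ at distance at most one from $D$. With
probability tending to one, every time interval of length $e^{\la(V(0,y)+\delta)}$
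contained in $[0,\tau\wedge e^{u\la})$ contains a visit to $y$.
\end{lemma}

\begin{proof}
Minimisation of $U$ along the coordinate with the largest absolute partial
derivative reduces $U$ at least by a fixed factor. Iterating this we see that
$V(x,0)=0$ for all $x$. Hence $V(x,y)\le V(0,y)$.

Take $\delta_0$ from Proposition~\ref{p:reach} with $\K=\bar D$, $y'=y$ and
$\delta'=\delta/3$. Consider a block of $2t_*$ steps which begins before
$\tau\wedge\sigma$. By \eqref{eq:e5}, after the first $t_*$ steps we have
$|G|\le e^{\delta_0\la}$ with conditional probability at least $1/2$. If the
process is still in $D$, Proposition~\ref{p:reach} applies to the second half. So
the block contains an exit from $D$ or a visit to $y$ with conditional probability
at least $e^{-\la(V(0,y)+\delta/2)}$.

An interval as in the statement contains at least $e^{\la(V(0,y)+3\delta/4)}$
consecutive blocks. It lies before $\tau\wedge\sigma$ and contains no visit with
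probability at most $\exp(-e^{\delta\la/4})$. We sum over its starting time and
use \eqref{eq:sigma}.
\end{proof}

Since $D$ is the interior of its closure, there is $y\notin\bar D$ close to
$\partial D$ with $V(0,y)\le V_D+\delta$. This point cannot be visited before
$\tau$. Lemma~\ref{l:ret} with a large $u$ therefore gives
\begin{equation}\label{eq:up}
\P\big(\tau\le e^{\la(V_D+3\delta)}\big)\to1\qquad\text{for every }\delta>0.
\end{equation}

\subsection{Lower estimate}

Let $A_0=\min_{y\in\partial D}V(x_0,y)>0$. We claim that for $0<\delta<A_0/4$ and
$A>4\delta$
\begin{equation}\label{eq:low}
\P\big(\tau\le e^{\la(A-4\delta)},\ V(0,x_\tau)\ge A\big)\to0 .
\end{equation}
Take $N$ and $r$ from Proposition~\ref{p:geo} for a compact neighbourhood of
$\bar D$, and let $T_0=\lceil e^{\delta\la/(4N)}\rceil+1$. By
Propositions~\ref{p:geo} and~\ref{p:climb}\,b), for every fixed $A'>2\delta$ and
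all $k$,
\begin{equation}\label{eq:win}
\P\big(k<\tau\le k+T_0,\ V(x_k,x_\tau)\ge A'\big)\le e^{-\la(A'-2\delta)} .
\end{equation}
The point $x_\tau$ is within $2H$ of $\partial D$. So \eqref{eq:win} with $k=0$ and
$A'=A_0-\delta$ shows that $\P(\tau\le T_0)\to0$.

Now let $\tau>T_0$ on the event in \eqref{eq:low}. By Lemma~\ref{l:ret}, apart from
an event of vanishing probability, the origin is visited at some time
$k\in[\tau-T_0,\tau)$. Then $V(x_k,x_\tau)\ge A-\delta$ by \eqref{eq:tri}. The sum
of the bounds \eqref{eq:win} with $A'=A-\delta$ over $k\le e^{\la(A-4\delta)}$ is
at most $2e^{-\delta\la}$. This proves \eqref{eq:low}.

We always have $V(0,x_\tau)\ge V_D-2dH$. Thus \eqref{eq:low} with $A=V_D-\delta$
gives $\P(\tau\le e^{\la(V_D-5\delta)})\to0$ for small $\delta$. With
$A=V_D+7\delta$, and together with \eqref{eq:up}, it gives
$\P(V(0,x_\tau)\ge V_D+7\delta)\to0$. Theorem~\ref{th:exit} is proved.
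\hfill$\blacksquare$

\section{Transitions between neighbouring points}\label{s:trans}

From now on we assume \textbf{U2}. Two points $y\ne y'$ are \emph{neighbours} if
$U'$ has no zero strictly between them. In this case
\begin{equation}\label{eq:VW}
V(y,y')=\big(W(y')-W(y)\big)_+,\qquad V(y,y')-V(y',y)=W(y')-W(y).
\end{equation}
The sequence $(x_k)$ alone is not Markov, and we have no formula for an invariant
law. We use instead that on the line the passages in the two directions alternate.

Fix $\delta\in(0,1)$ and a stopping time $\zeta$. A \emph{passage} from $y$ to $y'$
is a time interval which begins with a visit to $y$ and ends with a visit to $y'$.
For a bounded stopping time $T$ let $Q_T(y,y')$ be the expectation of the largest
number of disjoint such passages in the time interval $\{k:\zeta\le k\le T\}$. Let
also
\[
N_T(y)=\E\,\#\{k:\zeta\le k<T,\ |x_k-y|\le\delta\}.
\]
Clearly
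\begin{equation}\label{eq:alt}
Q_T(y,y')\le Q_T(y',y)+1,
\end{equation}
and the term $1$ can be dropped if after time $\zeta$ the point $y'$ is always
visited before $y$. Since the steps are at most $2H$, the process cannot cross a
point without visiting it.

\begin{lemma}\label{l:flux}
For fixed neighbours $y,y'$ and all bounded stopping times $T$,
\begin{align}
N_T(y)&\le e^{\la(V(y,y')+3\delta)}\min\{Q_T(y,y')+1,\ Q_{T+t_*}(y,y')\}
\qquad\text{if }T\le\sigma,\label{eq:f1}\\
Q_T(y',y)&\le e^{-\la(V(y',y)-\delta)}N_T(y').\label{eq:f2}
\end{align}
\end{lemma}

\begin{proof}
1. Start a trial of $t_*$ steps at the first time counted in $N_T(y)$. Start the
next trial at the first such time after the end of the previous one, and so on.
The expected number of trials is at least $N_T(y)/(t_*+1)$. Every trial begins
before $\sigma$. By Proposition~\ref{p:reach} it contains a passage from $y$ to $y'$
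with conditional probability at least $e^{-\la(V(y,y')+2\delta)}$. All trials end
by time $T+t_*$, and all but the last one end before $T$. This gives
\eqref{eq:f1}.

\noindent 2. If $V(y',y)=0$, then \eqref{eq:f2} holds because every passage begins
at a time counted in $N_T(y')$. Otherwise let, for instance, $y'<y$, so that
$U'>0$ on $(y',y)$. Choose $0<\rho<\min\{\delta,y-y'\}/8$, and let $r>0$ be the
minimum of $U'$ on $[y'+\rho,y-\rho]$. In a given passage let $l$ be the first time
with $x_l\ge y-2\rho$, and let $k$ be the last time before $l$ with
$x_k\le y'+2\rho$. Then $k$ is counted in $N_T(y')$, and an $r$-climb of length at
least $V(y',y)-4\rho$ starts at $k$. Disjoint passages give different times $k$.
Now we apply Proposition~\ref{p:climb}\,a) and sum over $k$.
\end{proof}

\section{Metastable behaviour. Proof of Theorem \ref{th:meta}}\label{s:meta}

Any two distinct points are joined by a chain of neighbours whose inner points are
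the zeros of $U'$ between them. The number of links is bounded. In this section
the constants $C$ depend only on this bound, and in particular not on $\delta$.

\subsection{Hitting times}

Let $\zeta=0$ and fix a point $z$ at distance at most one from $I$. Let $T$ be the
minimum of $\tau_I$, $\sigma$, $\lceil e^{\la(\Delta+1)}\rceil$ and the time of the
first visit to $z$. Put $\tilde N(y)=e^{\la W(y)}N_T(y)$. For neighbours $y,y'$,
Lemma~\ref{l:flux}, \eqref{eq:alt} and \eqref{eq:VW} give
\[
\tilde N(y)\le e^{4\delta\la}\Big(\tilde N(y')+e^{\la\max\{W(y),W(y')\}}\Big).
\]
If $y'=z$, the term $\tilde N(y')$ can be omitted, because $Q_T(z,y)=0$. Iteration
along the chain from $y$ to $z$ yields
\begin{equation}\label{eq:hit}
N_T(y)\le\exp\Big(\la\big(\max_{[y,z]}W-W(y)+C\delta\big)\Big),\qquad y\ne z .
\end{equation}
We cover $\bar I$ by the $\delta$-neighbourhoods of finitely many points
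$y\in\bar I\setminus\{z\}$. Then $\E T$ is at most the sum of the corresponding
numbers $N_T(y)$.

First take $z$ outside $\bar I$, at distance $\delta$ from it. Then
$\E T\le e^{\la(\Delta+C\delta)}$, and $z$ is not visited before $\tau_I$. Markov's
inequality and \eqref{eq:sigma} show that
\begin{equation}\label{eq:tauup}
\P(\tau_I\le e^{u\la})\to1\qquad\text{for every }u>\Delta .
\end{equation}

Next take $z=\mu$. Then $\E T\le e^{\la(\Delta_0+C\delta)}$. Let $y_*$ be an
endpoint of $I$, so that $W(y_*)=h$. Choose, independently of $\delta$, a neighbour
$y\in I$ of $y_*$ which separates $y_*$ from $x_0$ and $\mu$. An exit through $y_*$
at time $T$ requires a passage from $y$ to $y_*$. By \eqref{eq:f2} and
\eqref{eq:hit} its probability is at most
\[
Q_T(y,y_*)\le\exp\Big(\la\big(\max_{[y,\mu]}W-h+C\delta\big)\Big).
\]
This tends to zero for small $\delta$, since $[y,\mu]\subset I$. Thus the time
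$\zeta_\mu$ of the first visit to $\mu$ satisfies
\begin{equation}\label{eq:zeta}
\P(\zeta_\mu<\tau_I,\ \zeta_\mu\le e^{u\la})\to1\qquad\text{for every }u>\Delta_0 .
\end{equation}

\subsection{Occupation times}

Now let $\zeta=\zeta_\mu$ and $T=\lceil e^{u\la}\rceil$ with $\Delta_0<u<\Delta$.
Let $y,y'$ be neighbours with $y'\in[y,\mu]$. Then \eqref{eq:alt} holds without
the term $1$. For deterministic $T'\le2T$ we apply \eqref{eq:f1} to
$T'\wedge\sigma$, and then \eqref{eq:f2} to $T'+t_*$. With \eqref{eq:sigma} we
obtain
\[
N_{T'}(y)\le e^{\la(W(y')-W(y)+4\delta)}N_{T'+t_*}(y')+e^{-\la^2/2}.
\]
We iterate along the chain from $y$ to $\mu$. Since $t_*=o(T)$ and
$N_{2T}(\mu)\le2T$, this gives
\begin{equation}\label{eq:gibbs}
N_T(y)\le T\exp\big(-\la(W(y)-W(\mu)-C\delta)\big)
\end{equation}
for every fixed $y\in\bar I\setminus\{\mu\}$.

At the endpoints of $I$ the right-hand side tends to zero for small $\delta$,
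because $u<\Delta$. Together with \eqref{eq:zeta} this shows that
$\P(\tau_I\ge T)\to1$. As $u$ can be taken close to $\Delta$, \eqref{eq:tauup} now
implies $\la^{-1}\ln\tau_I\to\Delta$ in probability.

On the compact set $\{y\in\bar I:|y-\mu|\ge\rho\}$ the difference $W(y)-W(\mu)$ is
bounded away from zero. We cover this set by finitely many $\delta$-neighbourhoods
of its points. By \eqref{eq:gibbs} the expected time spent in it between
$\zeta_\mu$ and $T$ is $o(T)$. By \eqref{eq:zeta} we have $\zeta_\mu/T\to0$ in
probability, and \eqref{eq:occ} follows.

Finally, for large $h$ the set $\{W<h\}$ is an interval which contains $x_0$, and
$\Delta_0$ does not depend on $h$, while $\Delta\to\infty$ as $h\to\infty$. This
gives the last statement of the Theorem.
\hfill$\blacksquare$

\appendix
\section{Paths in a convex well}\label{a:geo}

Let $\mathcal U_d$ be the class of $\mathcal C^2$ functions on $\R^d$ whose Hessian
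has its eigenvalues in $[c^{-1},c]$. Their gradients are Lipschitz in the maximum
norm with constant $C_0=cd$. If some variables are fixed, we obtain a function of
the same class in fewer variables. In this appendix climbs refer to the gradient
of the function in question.

A finite sequence is called \emph{$r$-calm} if its steps are at most $r$ and it has
no $r$-climb of length at least $r$. Part a) of the next Lemma is a relative of the
perceptron cycling theorem \cite{BL}, which is also proved by induction on the
dimension.

\begin{lemma}\label{l:calm}
There are constants $K,C_1,M\ge2$, depending only on $d$ and $c$, with the
following property. Let $U\in\mathcal U_d$, let $z_0,\dots,z_T$ be $r$-calm, and
put $\Gamma=|\nabla U(z_0)|$.
\begin{enumerate}
\item[a)] If $\Gamma\le r$, then $|z_j-z_0|\le Kr$ for all $j$.
\item[b)] Let $h\ge r$ and $h^2\ge r\Gamma$, and assume that none of the numbers
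$|\partial_iU(z_0)|$ lies in $(h,Mh]$. Then there is $l\le T$ such that
$|z_j-z_0|\le C_1h$ for $j\le l$, and either $l=T$ or $U(z_l)\le U(z_0)-h^2$.
\end{enumerate}
\end{lemma}

Note that for every $h_0>0$ one of the $d+1$ values
\begin{equation}\label{eq:gap}
h=h_0M^{-j},\qquad j=1,\dots,d+1,
\end{equation}
satisfies the condition on the partial derivatives in b).

\medskip
\begin{proof}
1. Let $S=\{i:|\partial_iU(z_0)|\le h\}$. We show that b) holds if a) is known in
dimension $\#S$; for empty $S$ no hypothesis is needed. Let $l$ be the first index
at which some coordinate outside $S$ has moved by at least $h$ from its initial
value. Put $l=T$ if there is none. Up to time $l$ these coordinates move by at most
$2h$.

Let $\tilde U$ be obtained from $U$ by fixing them at their initial values. Up to
time $l$ the partial derivatives of $\tilde U$ and $U$ along the sequence differ by
at most $2C_0h$. So the projection of $z_0,\dots,z_l$ to the coordinates in $S$ is
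$(2C_0+1)h$-calm for $\tilde U$. By a) we have $|z_j-z_0|\le C_1h$ for $j\le l$,
and $C_1$ does not depend on $M$.

Let $M\ge C_0C_1+1$. Then up to time $l$ the derivatives $\partial_iU$ with
$i\notin S$ keep their signs and are at least $h\ge r$ in absolute value. Since the
sequence is calm, each of these coordinates has moved uphill by less than $r$. If
$l<T$, one of them has therefore moved downhill by at least $h$. Taylor's formula
gives
\[
U(z_l)-U(z_0)\le-Mh^2+d\,\Gamma r+dC_1h^2+C_0C_1^2h^2\le-h^2,
\]
provided that $M$ is large enough.

\noindent 2. Assume a) in all dimensions smaller than $d$. We prove it in dimension
$d$. By scaling and translation we may assume that $r=1$ and that the minimum is
$U(0)=0$. Then $|\nabla U(z)|$, $|z|$ and $\sqrt{U(z)}$ are comparable.

We select an increasing sequence of indices, beginning with $0$. Let $k<T$ be
selected, and put $\Gamma_k=|\nabla U(z_k)|$. If $\Gamma_k<M^{2d+2}$, we select
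$k+1$. In this case $U(z_{k+1})\le u_0$ for a constant $u_0=u_0(d,c)$, and we may
assume that also $U(z_0)\le u_0$. Otherwise choose $h$ from \eqref{eq:gap} with
$h_0=\Gamma_k$. Then $h\ge1$, $h^2\ge\Gamma_k$, and $\#S<d$ because $h<\Gamma_k$.
So Step 1 applies to $z_k,\dots,z_T$, and we select the index $l$ which it provides.

By induction $U\le u_0$ at all selected indices smaller than $T$. Up to the next
selected index the sequence moves by at most $\max\{1,C_1\Gamma_k\}$. Hence the
whole sequence is bounded by a constant, which is a). Now Step 1 gives b) for all
sets $S$, after the constants have been enlarged.
\end{proof}

By a partition of a sequence into pieces we mean a partition into consecutive
parts with common endpoints.

\begin{lemma}\label{l:cut}
Let $U\in\mathcal U_d$. For a compact set $\K$ and $R,A>0$ there are $N$ and $r>0$
such that every sequence in $\K$ with steps at most $r$ has one of the following
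properties.
\begin{enumerate}
\item[(i)] It has an admissible family of at most $N$ $r$-climbs of total length at
least $A$.
\item[(ii)] It can be partitioned into at most $N$ pieces of diameter at most $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_0=R/(2C_1)$ and $h_*=h_0M^{-d-1}$. Choose $r\le h_*$ with
$r\max_\K|\nabla U|\le h_*^2$. To an $r$-calm sequence we apply
Lemma~\ref{l:calm}\,b) repeatedly, with $h$ from \eqref{eq:gap}. This partitions it
into pieces of diameter at most $R$. Along each piece but the last, $U$ decreases
by at least $h_*^2$. Since $U$ is bounded on $\K$, the number of pieces is bounded.

For a general sequence let $k_0=0$, and let $k_{j+1}$ be the first index $l$ for
which $z_{k_j},\dots,z_l$ is not $r$-calm. Each interval $[k_j,k_{j+1}]$ contains
an $r$-climb of length at least $r$. If there are at least $\lceil A/r\rceil$ such
intervals, we have (i). Otherwise the sequence consists of at most
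$\lceil A/r\rceil$ calm parts and as many single steps, and we have (ii).
\end{proof}

\noindent{\bf Proof of Proposition \ref{p:geo}:}
1. Let $K$ be the constant of Lemma~\ref{l:calm}. Choose $R>0$ so small that
$\nabla^2U(x)-\nabla^2U(y)$ has norm at most $1/(2K)$, as an operator for the
maximum norm, whenever $y\in\K$ and $|x-y|\le2R$. Let $A=1+\max_{\K\times\K}V$.
Lemma~\ref{l:cut} with $R$ and $A$ gives numbers $N_1$ and $r_1$. Choose $\rho>0$
such that $\rho'=(4C_0+2)\rho$ satisfies
\[
K\rho'\le R,\qquad N_1dK\rho'\le\delta .
\]
Lemma~\ref{l:cut} with $\rho$ and $A$ gives $N_2$ and $r_2$. Put
$r=\min\{r_1,r_2,\rho\}$ and $N=d(N_1+N_2)$.

If (i) holds in one of the two cases, there is nothing more to prove. Otherwise we
take the common refinement of the two partitions. We obtain at most $N_1$ coarse
pieces of diameter at most $R$. They are divided into altogether at most $N_1+N_2$
fine pieces of diameter at most $\rho$.

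\noindent 2. Fix a coarse piece, and let $y_0,\dots,y_J$ be the endpoints of its
fine pieces. Join $y_{t-1}$ to $y_t$ by moving the coordinates one after another.
A move of coordinate $i$ in direction $s$ is called \emph{paid} if
$s\,\partial_iU(y_{t-1})\ge(C_0+1)\rho$. In this case the fine piece is a
$\rho$-climb in coordinate $i$, whose length is that of the move. If the move is
not paid, then $s\,\partial_iU<(2C_0+1)\rho=\rho'/2$ along all of it.

We follow this polygon by a second one, which also starts at $y_0$. Let $\omega$ be
the current position of the second polygon minus that of the first, and let
$\mathsf A=\nabla^2U(y_0)$. The second polygon copies a move of coordinate $i$ in
direction $s$ if the move is paid or if $s(\mathsf A\omega)^i\le-\rho'$. Otherwise
it stays where it is.

So $\omega^i$ makes a step in a direction $s'$ only from a point at which
$s'(\mathsf A\omega)^i<\rho'$. The successive values of $\omega$ therefore form a
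$\rho'$-calm sequence for the function
$\frac12\langle\omega,\mathsf A\omega\rangle$, and this sequence starts at $0$. By
Lemma~\ref{l:calm}\,a) we always have $|\omega|\le K\rho'\le R$. For every point
$x$ of a move which is copied but not paid it follows that
\[
s\,\partial_iU(x+\omega)\le s\,\partial_iU(x)+s(\mathsf A\omega)^i+\frac{|\omega|}{2K}
<\frac{\rho'}2-\rho'+\frac{\rho'}2=0 .
\]
Thus the second polygon can ascend only during paid moves, and it ends within
$K\rho'$ of $y_J$. By \eqref{eq:tri}, $V(y_0,y_J)$ is at most $dK\rho'$ plus the
total length of the paid moves.

\noindent 3. We sum over the coarse pieces and use \eqref{eq:tri} once more. The
paid moves define an admissible family of at most $N$ $r$-climbs, and its total
length is at least $V(z_0,z_T)-N_1dK\rho'\ge V(z_0,z_T)-\delta$.
\hfill$\blacksquare$

\begin{thebibliography}{DBBU22}

\bibitem[BL70]{BL} H.~D. Block and S.~A. Levin. On the boundedness of an iterative
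procedure for solving a system of linear inequalities. \emph{Proc. Amer. Math.
Soc.} 26 (1970), 229--235.

\bibitem[DBBU22]{DBBU} A.~D\'efossez, L.~Bottou, F.~Bach and N.~Usunier. A simple
convergence proof of Adam and Adagrad. \emph{Trans. Mach. Learn. Res.}, 2022.

\bibitem[dKL04]{PKL} V.~H. de la Pe\~na, M.~J. Klass and T.~L. Lai. Self-normalized
processes: exponential inequalities, moment bounds and iterated logarithm laws.
\emph{Ann. Probab.} 32 (2004), 1902--1933.

\bibitem[FW98]{FW} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of
Dynamical Systems}. Second edition, Springer, 1998.

\bibitem[HT26]{HT} \emph{The heavy tail behavior of Adam: sharp rates and a phase
transition at $p=6/5$}. Preprint, arXiv:2612.33258, 2026.

\bibitem[IP06]{IP06} P.~Imkeller and I.~Pavlyukevich. First exit times of SDEs driven
by stable L\'evy processes. \emph{Stochastic Process. Appl.} 116 (2006), 611--642.

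\bibitem[IP08]{IP08} P.~Imkeller and I.~Pavlyukevich. Metastable behaviour of small
noise L\'evy-driven diffusions. \emph{ESAIM Probab. Stat.} 12 (2008), 412--437.

\bibitem[IPW09]{IPW} P.~Imkeller, I.~Pavlyukevich and T.~Wetzel. First exit times for
L\'evy-driven diffusions with exponentially light jumps. \emph{Ann. Probab.} 37
(2009), 530--564.

\bibitem[KB15]{KB} D.~P. Kingma and J.~Ba. Adam: a method for stochastic
optimization. \emph{ICLR}, 2015.

\bibitem[KN85]{KN} C.~Kipnis and C.~M. Newman. The metastable behavior of
infrequently observed, weakly random, one-dimensional diffusion processes.
\emph{SIAM J. Appl. Math.} 45 (1985), 972--982.

\bibitem[NSGR19]{NSGR} T.~H. Nguyen, U.~\c{S}im\c{s}ekli, M.~G\"urb\"uzbalaban and
G.~Richard. First exit time analysis of stochastic gradient descent under
heavy-tailed gradient noise. \emph{NeurIPS}, 2019.

\bibitem[Pan26]{Pang} Y.~Pang. The convergence behavior of Adam under heavy-tailed
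noise. Preprint, arXiv:2607.27383, 2026.

\bibitem[RE26]{Res} \emph{Residence and escape in stochastic AdamW}. Preprint,
arXiv:2612.09576, 2026.

\bibitem[SSG19]{SSG} U.~\c{S}im\c{s}ekli, L.~Sagun and M.~G\"urb\"uzbalaban. A
tail-index analysis of stochastic gradient noise in deep neural networks.
\emph{ICML}, 2019.

\bibitem[WOR22]{WOR} X.~Wang, S.~Oh and C.-H. Rhee. Eliminating sharp minima from SGD
with truncated heavy-tailed noise. \emph{ICLR}, 2022.

\bibitem[WR23]{WR} X.~Wang and C.-H. Rhee. Large deviations and metastability
analysis for heavy-tailed dynamical systems. Preprint, 2023.

\bibitem[X+22]{Xie} Z.~Xie, X.~Wang, H.~Zhang, I.~Sato and M.~Sugiyama. Adaptive
inertia: disentangling the effects of adaptive learning rate and momentum.
\emph{ICML}, 2022.

\bibitem[Zha+20]{Zhang} J.~Zhang, S.~P. Karimireddy, A.~Veit, S.~Kim, S.~Reddi,
S.~Kumar and S.~Sra. Why are adaptive methods good for attention models?
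\emph{NeurIPS}, 2020.

\bibitem[Zho+20]{Zhou} P.~Zhou, J.~Feng, C.~Ma, C.~Xiong, S.~Hoi and W.~E. Towards
theoretically understanding why SGD generalizes better than Adam in deep learning.
\emph{NeurIPS}, 2020.

\end{thebibliography}
\end{document}
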